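\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand\bR{{\mathbb{R}}}
\newcommand\bS{{\mathbb{S}}}
\newcommand\bT{{\mathbb{T}}}
\newcommand\cL{{\mathcal{L}}}
\newcommand\cP{{\mathcal{P}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Hess}{Hess}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Spot solutions on closed surfaces]{Motion and stability of spot solutions to a neural field equation on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{{\em Keywords. Neural field equations, Spot pattern, Gaussian curvature, Ellipsoid, Nonlinear stability}}

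\begin{abstract}
The shape of a cortical surface affects where localized activity can persist.
For the Amari model, Ishii and Watanabe constructed spots at the poles of a slightly oblate spheroid and gave a criterion for their linearized stability.
We remove the symmetry assumptions and treat the nonlinear dynamics, on every small smooth deformation of the sphere and, for short-range kernels, on every closed surface.
We prove that a spot keeps its shape while its center follows, to leading order, the gradient flow of an explicit potential.
If this potential is a Morse function, the stationary spots correspond one-to-one to its critical points, the stable ones correspond to its local minima, and every spot converges.
On deformed spheres the potential is a convolution of the Gaussian curvature.
In particular, unless one explicit integral vanishes, a nearly round spheroid has only polar and equatorial spots, with opposite stability, and a nearly round triaxial ellipsoid has exactly six spots.
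For short-range kernels the potential is a multiple of the Gaussian curvature, and we express the coefficient through the eigenvalues of the planar spot.
\end{abstract}

\maketitle

\section{Introduction}

Neural field equations describe the averaged activity of a large population of neurons.
On a surface $S$ with geodesic distance $d$, the model of Amari \cite{Amari} reads
\[
u_t(t,x)=\int_S K(d(x,y))H(u(t,y)-u_T)\,dA(y)-u(t,x),
\]
where $K$ is the connection kernel, $H$ is the Heaviside function and $u_T$ is a threshold.
Its simplest localized patterns are spots, whose active region $\{u>u_T\}$ is a disc.
In the plane, their spectra and their interface dynamics are described in \cite{CSB,OLC}.

Less is known on curved surfaces.
Waves on the round sphere were analyzed in \cite{VNFC}, and the simulations in \cite{MCC,SKA} show that curvature can deflect or trap localized activity.
The work closest to ours is that of Ishii and Watanabe \cite{IW}.
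From a linearly stable spot on the sphere, they construct a spot at the pole of an oblate spheroid with small flattening $\eps$, and show that its critical eigenvalue has the form $\eps\mu_1+o(\eps)$.
They leave open the other possible locations of spots, the sign of $\mu_1$, the role of the Gaussian curvature, the equation of motion, and the extension to other surfaces.

Related questions have been studied for other models.
In reaction-diffusion systems, curvature makes spiral waves drift \cite{DBVP} and can set patterns in motion \cite{NI}.
Line tension drives small membrane domains toward larger Gaussian curvature \cite{AC}.
Small spheres of constant mean curvature are governed by the scalar curvature \cite{PX,Ye}, and small bubbles follow its gradient under the normalized mean curvature flow \cite{AF}.

In this paper we address the five questions above in two regimes: arbitrary small deformations of the sphere, and arbitrary closed surfaces with a short-range kernel.
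In both, one function $\Psi$ on $S$ determines the motion, the number and the nonlinear stability of spots (Theorems \ref{thm:mot}, \ref{thm:exi} and \ref{thm:sta}).
We express $\Psi$ through the Gaussian curvature (Theorems \ref{thm:cur} and \ref{thm:short}).
For ellipsoids we classify the stationary spots and reduce $\mu_1$ to a single integral with an elementary weight (Theorem \ref{thm:ell}).
It follows that $\mu_1>0$ for all decreasing kernels exactly when the radius of the spot is at least $\pi/2$ (Corollary \ref{cor:sign}).

We use the interface description and the Lyapunov function of \cite{CSB}, and a Lyapunov--Schmidt reduction of the type used in \cite{PX,Ye}.
One difficulty is that the geodesic distance is not differentiable on the cut locus, and a large spot contains antipodal points.
For this reason the reduction is carried out in Lipschitz norms.

Section \ref{sec:pro} fixes the setting, and Section \ref{sec:per} contains the perturbation estimates.
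The general theorems are proved in Section \ref{sec:dyn}, and the potential is evaluated in Section \ref{sec:cur}.
Section \ref{sec:dis} discusses what remains open.
Two computations are given in the appendices.

\section{Problem setting}\label{sec:pro}

Let $(S,g)$ be a smooth closed connected surface, and let $K:\bR\to\bR$ be smooth and even.
For a metric $g_\eps$ on $S$ with distance $d_\eps$ and area element $dA_\eps$, we study
\begin{equation}\label{eq:main}
u_t=W[\{u>u_T\}]-u,\qquad W[A](x):=\int_A w_\eps(x,y)\,dA_\eps(y),\qquad w_\eps:=K(d_\eps),
\end{equation}
for small $\eps>0$ in two cases. Each has a model surface $X$.
\begin{itemize}
\item[(I)] \emph{Deformed spheres.} $(S,g)$ is the unit sphere, $g_\eps=g+\eps\dot g+O(\eps^2)$ is any smooth family of metrics, and $K$ is $2\pi$-periodic.
We put $X=\bS^2$, $\sn r=\sin r$, $\ell=1$ and $\delta=\eps$.
\item[(II)] \emph{Short-range kernels.} $(S,g)$ is arbitrary, with Gaussian curvature $\kappa$, and $g_\eps=\eps^{-2}g$.
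The derivative $K'$ is bounded and $K$ has a finite limit $K(\infty)$.
We put $X=\bR^2$, $\sn r=r$, $\ell=\eps$ and $\delta=\eps^2$.
\end{itemize}
Case (I) contains the spheroids and the kernels $\sum c_n\cos nr$ of \cite{IW}.
Case (II) is the Amari model on $(S,g)$ with kernel $\eps^{-2}K(\cdot/\eps)$.
In both cases $\delta=o(\ell)$. Spots will move with speed of order
\[
\nu:=\ell^2\delta,\qquad\text{that is, }\nu=\eps\text{ in Case (I) and }\nu=\eps^4\text{ in Case (II)}.
\]

On $X$ we use the distance $d_0$, the kernel $w_0=K(d_0)$, and polar coordinates $(r,\phi)$ with $\phi\in\bT=\bR/2\pi\mathbb Z$.
Fix a radius $R>0$, with $R<\pi$ in Case (I), and put $s=\sn R$.
Let $U(r)$ be the integral of $w_0((r,0),\cdot)$ over the disc of radius $R$ about the origin.
Moving this disc by isometries and differentiating gives
\begin{equation}\label{Uprime}
U'(r)=-s\int_\bT w_0((r,0),(R,\phi))\cos\phi\,d\phi .
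\end{equation}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
We have $U>u_T$ for $r<R$ and $U<u_T$ for $r>R$, including $r=\pi$ in Case (I) and $r=\infty$ in Case (II).
Moreover $\sigma:=-U'(R)>0$, and
\[
\lambda_m:=\frac{s}{\sigma}\int_\bT w_0((R,0),(R,\phi))\cos m\phi\,d\phi-1
\]
is negative for $m=0$ and for all $m\ge2$.
\end{assumption}

By \eqref{Uprime}, $\lambda_1=0$.
The assumption says that $U$ is a linearly stable spot on $X$.
In Case (I) it is the hypothesis of \cite[Theorems 4.2 and 4.3]{IW}, where $R$ is called $\theta_T$.

\begin{example}\label{ex:mon}
Call $K$ \emph{decreasing} if $K'<0$ on $(0,\pi)$ in Case (I), or on $(0,\infty)$ in Case (II).
Then $w_0((r,0),(R,\phi))$ decreases in $\phi\in(0,\pi)$, so $U'<0$ by \eqref{Uprime}.
Integration by parts and $|\sin m\phi|<m\sin\phi$ give $\lambda_m<0$ for $m\ge2$.
Subtracting a large constant from $K$ makes $\lambda_0<0$ and does not change $K'$, $\sigma$ or the other $\lambda_m$.
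After this, Assumption \ref{ass} holds with $u_T=U(R)$, whatever $R$ was chosen.
\end{example}

Areas $|A|$ and the norm $\|\cdot\|$ of $C^1(S)$ refer to $g_\eps$.
Exponential maps, gradients, Hessians and velocities refer to $g$.
Lipschitz norms include the supremum norm.
Unless stated otherwise, constants are independent of $\eps$, and $o(\cdot)$ refers to $\eps\to0$.

\section{Perturbation of the spot solution}\label{sec:per}

\subsection{Perturbation of the kernel}

\begin{lemma}\label{lem:ker}
In Case (I), $(w_\eps-w_0)/\eps$ is bounded in the Lipschitz norm on $\bS^2\times\bS^2$.
On compact subsets of $\{y\ne-x\}$ it converges with all derivatives to $\frac12K'(d_0)\int_{[x,y]}\dot g(v,v)$, where $[x,y]$ is the shorter great-circle arc and $v$ is its unit tangent.
\end{lemma}
\begin{proof}
Since $K$ is even and $2\pi$-periodic, $K(r)=\tilde K(\cos r)$ with $\tilde K$ smooth.
Hence $w_0=\tilde K(x\cdot y)$ is smooth.
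The function $d_\eps$ is Lipschitz and $d_\eps-d_0=O(\eps)$.
At a point where it is differentiable, let $v$ be the initial velocity of a unit-speed minimizing $g_\eps$-geodesic from $x$ to $y$, and let $r$ be its length.
Then $\partial_xw_\eps(x,y)=-K'(r)g_\eps(v,\cdot)$.

Put $v_0=v/|v|_g$ and $y_0=x\cos r+v_0\sin r$.
The geodesic flow depends smoothly on $\eps$, so $|y-y_0|\le C\eps$.
Whether or not $r\le\pi$, we have
\[
\partial_xw_0(x,y_0)=\tilde K'(\cos r)\sin r\;g(v_0,\cdot)=-K'(r)g(v_0,\cdot).
\]
Thus $\partial_x(w_\eps-w_0)=O(\eps)$ almost everywhere, and the same holds for $\partial_y$ by symmetry.
On a compact subset of $\{y\neq-x\}$, the inverse function theorem for the exponential map shows that $d_\eps^2$ is smooth in $(\eps,x,y)$ for small $\eps$.
So is $w_\eps$, and the limit is given by the first variation of length.
\end{proof}

Let $p:\bR^2\to T_cS$ be a $g$-orthonormal frame at $c\in S$.
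The frames form a compact manifold, on which we fix a metric.
With $e(\phi)=(\cos\phi,\sin\phi)$, define
\[
\iota_p(r,\phi)=\exp_c(\ell r\,pe(\phi)),\qquad w_p(x,y)=w_\eps(\iota_px,\iota_py),\qquad \iota_p^*dA_\eps=j_p\,dy .
\]
In Case (I), $\iota_p$ is an isometry of $\bS^2$.
In Case (II) we use it on a large fixed disc.
There the standard expansions in normal coordinates,
\begin{equation}\label{normal}
d_\eps(\iota_px,\iota_py)^2=|x-y|^2-\frac{\eps^2}{3}\kappa(c)(x\wedge y)^2+O(\eps^3),\qquad
j_p=1-\frac{\eps^2}{6}\kappa(c)|y|^2+O(\eps^3),
\end{equation}
hold with all derivatives in $(p,x,y)$. In both cases, therefore,
\begin{equation}\label{close}
w_p-w_0=O(\delta),\quad j_p-1=O(\delta)\qquad\text{in the Lipschitz norm in }(p,x,y).
\end{equation}

The kernel $w_\eps$ is Lipschitz, and for each $x$ it is smooth near $(x,y)$ for almost every $y$.
By dominated convergence $W[A]\in C^1(S)$, and
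\begin{equation}\label{WLip}
\|W[A]-W[A']\|\le C|A\triangle A'| .
\end{equation}
Let $B_c$ be the $g$-geodesic disc with center $c$ and radius $\ell R$, and set
\[
U_c:=W[B_c],\qquad \dist u:=\min_{c\in S}\|u-U_c\| .
\]
By \eqref{close}, $U_c\circ\iota_p=U+O(\delta)$ in $C^1$.
In Case (II), outside the chart, $U_c$ is uniformly close to $\pi R^2K(\infty)=U(\infty)<u_T$.

\subsection{The interface equation}

For small $\rho\in C(\bT)$, let $B_\rho=\{r<R+\rho(\phi)\}\subset X$ and $x_\rho(\phi)=(R+\rho(\phi),\phi)$.
Put $J_\rho=j_p(x_\rho)\sn(R+\rho)$ and
\[
G(p,\rho)(\phi):=\int_{B_\rho}w_p(x_\rho(\phi),y)j_p(y)\,dy-u_T .
\]
Let $G_0(\rho)$ be the same expression with $w_0$ in place of $w_pj_p$.
The map $G_0$ is smooth near $0\in C(\bT)$, with $G_0(0)=0$ and $DG_0(0)=\sigma L$, where
\[
Lh(\phi)=\frac s\sigma\int_\bT w_0(x_0(\phi),x_0(\tilde\phi))h(\tilde\phi)\,d\tilde\phi-h(\phi).
\]
By \eqref{close}, $G-G_0=O(\delta)$ in the Lipschitz norm in $(p,\rho)$.
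Define
\[
\Pi h=\frac1\pi\int_\bT h\,e\,d\phi\in\bR^2,\qquad \cP h=(\Pi h)\cdot e .
\]
The operator $L+I$ is a compact convolution, and $Le^{im\phi}=\lambda_{|m|}e^{im\phi}$.
Hence $\Pi L=0$, $L$ is invertible on $\ker\Pi$, and $e^{tL}=\cP+O(e^{-\gamma t})$ for some $\gamma\in(0,1)$.
We decrease $\gamma$ below when necessary.

Since $W[A]\in C^1$ and \eqref{WLip} holds, $G(p,\cdot)$ is of class $C^1$, with
\begin{equation}\label{DG}
D_\rho G\,h=\partial_r\big(W[\iota_pB_\rho]\circ\iota_p\big)(x_\rho)\,h+\int_\bT w_p(x_\rho(\cdot),x_\rho(\tilde\phi))J_\rho(\tilde\phi)h(\tilde\phi)\,d\tilde\phi .
\end{equation}
This depends continuously on $\rho\in C(\bT)$ also as an operator on $L^2(\bT)$.
We use the energy
\[
E(A):=u_T|A|-\frac12\iint_{A\times A}w_\eps\,dA_\eps\,dA_\eps ,
\]
whose first variation is
\begin{equation}\label{DE}
D_\rho E(\iota_pB_\rho)h=-\int_\bT G(p,\rho)J_\rho h\,d\phi .
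\end{equation}

Suppose that $N=\|u-U_c\|+\delta$ is small.
By Assumption \ref{ass} and the implicit function theorem, $\{u>u_T\}=\iota_pB_\rho$ with $\|\rho\|_{C^1}\le CN$, and $\rho\in C(\bT)$ is a Lipschitz function of $u$.
We call $\rho$ the graph of $u$ in the frame $p$.
By \eqref{WLip}, Equation \eqref{eq:main} is a locally Lipschitz differential equation in $C^1(S)$ near such $u$.
Differentiating $u(t,\iota_px_\rho)=u_T$ and putting $a=-1/\partial_r(u\circ\iota_p)(x_\rho)=\sigma^{-1}+O(N)$, we obtain
\begin{equation}\label{int}
\rho_t=aG(p,\rho)=L\rho+\sigma^{-1}G(p,0)+O(N^2),\qquad
\frac{dE}{dt}=-\int_\bT aJ_\rho G(p,\rho)^2\,d\phi .
\end{equation}

Next we change the frame.
For small $\xi\in\bR^2$, let $c_\xi=\exp_c(\ell p\xi)$, and let $p_\xi$ be the parallel transport of $p$ to $c_\xi$.
Near $r=R$, the polar coordinates $(r',\phi')$ of $p_\xi$ are smooth functions of $(\xi,r,\phi)$, uniformly in $\eps$.
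The first variation of distance gives $r'=r-\xi\cdot e(\phi)+O(|\xi|^2)$, and $\phi'=\phi+O(|\xi|)$.
For $\rho$ of small Lipschitz norm it follows that
\begin{equation}\label{shift}
\iota_{p_\xi}B_\rho=\iota_pB_{\tilde\rho},\qquad \tilde\rho=\rho+\xi\cdot e+O(\mathrm{Lip}(\rho)|\xi|+|\xi|^2).
\end{equation}
Likewise, the graph $\rho^\xi$ of a fixed $u$ in the frame $p_\xi$ is $C^1$ in $\xi$, and
\begin{equation}\label{cen}
\partial_\xi\Pi\rho^\xi=-I+O(N+|\xi|).
\end{equation}
So there is a unique small $\xi$ with $\Pi\rho^\xi=0$, and it is $O(N)$.
We call the corresponding point $c_\xi$ the \emph{center} of $u$.

\subsection{The potential}

Lemma \ref{lem:ker} and \eqref{normal} give $E(B_c)=E_0+\delta V(c)+o(\delta)$ uniformly in $c$, where $E_0$ is a constant.
In Case (I),
\begin{equation}\label{V}
V(c)=\frac12\int_{B_c}\big(u_T-U(d_0(x,c))\big)\operatorname{tr}\dot g\,dx-\frac14\iint_{B_c\times B_c}K'(d_0(x,y))\Big(\int_{[x,y]}\dot g(v,v)\Big)dx\,dy .
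\end{equation}
This is a fixed bounded linear functional of $\iota_p^*\dot g$, so $V$ is smooth.
In Case (II), $V=\beta\kappa$, where $\beta$ depends only on $K$ and $R$.
We define the potential by
\[
\Psi:=\frac{V}{\pi s\sigma}.
\]

\begin{lemma}\label{lem:pot}
Let $p\mapsto\rho(p)\in C(\bT)$ have Lipschitz norm $O(\delta)$. Then, in the Lipschitz norm in $p$,
\[
\Pi G(p,\rho(p))=-\sigma\ell\delta\,\big(p^{-1}\nabla\Psi(c)+o(1)\big).
\]
\end{lemma}
\begin{proof}
All estimates are in the Lipschitz norm in $p$.
By \eqref{close}, \eqref{DE} and \eqref{shift},
\begin{equation}\label{gradE}
\ell\,p^{-1}\nabla_cE(B_c)=-\int_\bT G(p,0)J_0\,e\,d\phi=-\pi s\,\Pi G(p,0)+O(\delta^2).
\end{equation}
Also $\Pi G_0(\rho(p))=O(\delta^2)$, because $\Pi L=0$.
As $\delta^2=o(\ell\delta)$, it remains to study $G_1:=(G-G_0)/\delta$.

In Case (II), \eqref{normal} shows that $G_1$ is bounded in $C^2$ and that $E(B_c)=E_0+\delta V+O(\eps^3)$ in $C^2$.
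Hence $G_1(p,\rho(p))-G_1(p,0)=O(\delta)$, and the claim follows from \eqref{gradE}.

In Case (I), put $F_\eps=(w_\eps\,dA_\eps/dy-w_0)/\eps$, so that
\[
G_1(p,\rho)(\phi)=\int_{B_\rho}F_\eps(\iota_px_\rho(\phi),\iota_py)\,dy .
\]
Split $F_\eps=\zeta F_\eps+(1-\zeta)F_\eps$, where the smooth cutoff $\zeta=\zeta(x\cdot y)\in[0,1]$ equals $1$ near $y=-x$ and vanishes for $d_0(-x,y)\ge r_0$.
By Lemma \ref{lem:ker}, the second part of $G_1$ converges in $C^2$ in $(p,\rho)$.
The cutoff is invariant under $\iota_p$.
Hence the first part has Lipschitz norm at most $Cr_0^2$ in $p$, and Lipschitz constant at most $C(r_0)$ in $\rho$.
After substituting $\rho(p)$, its norm is at most $Cr_0^2+C(r_0)\eps$.
Letting $\eps\to0$ and then $r_0\to0$, we see that $G_1(p,\rho(p))$ and $G_1(p,0)$ converge in the Lipschitz norm to the same limit.
By \eqref{gradE}, $\eps^{-1}\nabla_cE(B_c)$ converges as well.
Its limit is $\nabla V$, since $(E(B_c)-E_0)/\eps\to V$ uniformly.
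\end{proof}

\section{Spot solutions on closed surfaces}\label{sec:dyn}

The results of this section hold in both cases, for all sufficiently small $\eps$.

\subsection{Motion of spot solutions}

\begin{theorem}\label{thm:mot}
There are $\eta,\gamma,C>0$ such that every solution of \eqref{eq:main} with $n:=\dist u(0)\le\eta$ is global and satisfies
\begin{equation}\label{tube}
\dist u(t)\le C(ne^{-\gamma t}+\delta).
\end{equation}
Its center satisfies, uniformly in $t\geq0$ and in the initial data,
\begin{equation}\label{drift}
\dot c=-\nu\nabla\Psi(c)+o(\nu)+O(\ell n^2e^{-2\gamma t}).
\end{equation}
Its $\omega$-limit set in $C^1(S)$ is nonempty and consists of stationary solutions.
\end{theorem}
\begin{proof}
Choose $c$ with $\|u(0)-U_c\|=n$ and a frame $p$ at $c$.
Put $N=n+\delta$ and $A(t)=\{u(t)>u_T\}$. We have
\begin{equation}\label{Duh}
u(t)=e^{-t}u(0)+\int_0^te^{-(t-t')}W[A(t')]\,dt' .
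\end{equation}
Fix $t_0>0$, and let $C_0$ denote constants that may depend on $t_0$.
If $N$ is small enough, \eqref{WLip} and Gronwall's inequality give $\|u(t)-U_c\|\le C_0N$ on $[0,t_0]$.
Put $\xi=\Pi\rho(0)=O(N)$.
By \eqref{int}, the estimate for $e^{tL}$ and \eqref{shift},
\[
\|\rho(t)-\xi\cdot e\|_\infty+|A(t)\triangle B_{c_\xi}|\le CNe^{-\gamma t}+C_0(\delta+N^2)\qquad(0\le t\le t_0).
\]
Since $\|u(0)-U_{c_\xi}\|\le CN$, it follows from \eqref{Duh} and \eqref{WLip} that
\[
\dist u(t_0)\le CNe^{-\gamma t_0}+C_0(\delta+N^2).
\]
Choose $t_0$ large, then $\eta$ small, and then $\eps$ small.
We get $\dist u(t_0)\le n/2+C_0\delta\le\eta$, and iteration proves \eqref{tube}.

At a given time, take $p$ at the center $c(t)$ and put $N=\dist u(t)+\delta$.
Then $\|u(t)-U_{c(t)}\|\le CN$.
Differentiate the condition $\Pi\rho^\xi=0$ in time.
By \eqref{cen}, \eqref{int} and $\Pi L=0$,
\[
\ell^{-1}p^{-1}\dot c=(I+O(N))\Pi\rho_t=\sigma^{-1}\Pi G(p,0)+O(N^2).
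\]
Now \eqref{drift} follows from Lemma \ref{lem:pot}, \eqref{tube} and $\ell\delta^2=o(\nu)$.

The graphs are bounded in $C^1$, so the sets $A(t)$ are precompact in measure.
By \eqref{WLip} and \eqref{Duh}, the orbit is precompact in $C^1(S)$.
Its $\omega$-limit set consists of bounded complete orbits along which $E$ is constant.
On such an orbit, \eqref{int} shows that the active region $A$ is constant.
The only bounded complete solution of $u_t=W[A]-u$ is $u=W[A]$.
\end{proof}

\subsection{Existence and number of stationary spots}

By a \emph{stationary spot} we mean a stationary solution with $\dist u\le\eta$.
The constant $\eta$ is small but independent of $\eps$.

\begin{theorem}\label{thm:exi}
There are at least two stationary spots.
A stationary spot is determined by its center $c$, and satisfies $\|u-U_c\|\le C\delta$ and $\nabla\Psi(c)=o(1)$.
Each nondegenerate critical point of $\Psi$ has a neighborhood, independent of $\eps$, that contains the center of exactly one stationary spot.
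In particular, if $\Psi$ is a Morse function, the stationary spots are in bijection with its critical points.
\end{theorem}
\begin{proof}
For $\rho\in\ker\Pi$, the equation $(I-\cP)G(p,\rho)=0$ is equivalent to
\[
\rho=-(\sigma L)^{-1}(I-\cP)\big[G(p,\rho)-\sigma L\rho\big].
\]
The right side is a contraction on a small ball of fixed radius.
Its fixed point $\rho(p)$ has Lipschitz norm $O(\delta)$ in $p$.
By uniqueness, rotating or reflecting the frame only changes the variable $\phi$ accordingly.
Thus $\rho(p)$ is also $O(\delta)$-Lipschitz in $\phi$, and
\[
A_c:=\iota_pB_{\rho(p)},\qquad Z(c):=p\,\Pi G(p,\rho(p))\in T_cS
\]
depend only on $c$.

The graph of a stationary spot, in a frame at its center $c$, lies in $\ker\Pi$ and solves $G=0$.
So it equals $\rho(p)$, and $Z(c)=0$.
Conversely, let $Z(c)=0$ and $u=W[A_c]$.
Then $\|u-U_c\|\le C\delta$, so the level set $\{u=u_T\}$ is a single radial graph.
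It contains $\partial A_c$, because $G(p,\rho(p))=0$.
Hence $\{u>u_T\}=A_c$, and $u$ is a stationary spot with center $c$.

By Lemma \ref{lem:pot}, $-Z/(\sigma\ell\delta)\to\nabla\Psi$ in the Lipschitz norm.
So $\nabla\Psi=o(1)$ at the zeros of $Z$, and the contraction principle gives exactly one zero near each nondegenerate critical point.

Finally, \eqref{shift} and the Lipschitz bounds for $\rho(p)$ give
\begin{equation}\label{rhoxi}
A_{c_\xi}=\iota_pB_{\rho_\xi},\qquad \rho_\xi=\rho(p)+\xi\cdot e+O(\delta|\xi|+|\xi|^2).
\end{equation}
With $z=p^{-1}Z(c)$ we have $G(p,\rho(p))=z\cdot e$. By \eqref{DE}, as $\xi\to0$,
\[
E(A_{c_\xi})-E(A_c)=-\pi s\,z\cdot\xi+O(\delta|z||\xi|)+o(|\xi|).
\]
Taking $\xi$ parallel to $\pm z$, we see that $Z$ vanishes at every maximum point and every minimum point of the continuous function $c\mapsto E(A_c)$.
\end{proof}

\subsection{Stability of stationary spots}

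Let $u_*$ be a stationary spot, and let $\rho_0=\rho(p)$ be its graph in a frame at its center.
The linearization of \eqref{eq:main} on $C(S)$, which is the operator studied in \cite{IW}, is
\[
\cL v=\int_\bT w_\eps(\cdot,\iota_px_{\rho_0})\,v(\iota_px_{\rho_0})\,aJ_{\rho_0}\,d\phi-v .
\]
The operator $\cL+I$ is the map $v\mapsto a\,v(\iota_px_{\rho_0})$ followed by an integral operator.
By \eqref{DG}, the product in the opposite order is $L_*+I$, where $L_*:=aD_\rho G(p,\rho_0)$.
So $\cL$ and $L_*$ have the same spectrum away from $-1$, with multiplicities.
This spectrum is real, since $L_*+I$ is compact and is symmetric for the weight $J_{\rho_0}/a$.

We first pass from the spectrum to the nonlinear problem by a gradient inequality of \L ojasiewicz type.

\begin{lemma}\label{lem:non}
Suppose that either
\begin{itemize}
\item[(a)] $0$ is not an eigenvalue of $\cL$, or
\item[(b)] $0$ is a simple eigenvalue, and a one-parameter group of isometries of $g_\eps$ maps $u_*$ to spots with graphs $\rho_\theta$ such that $\partial_\theta\rho_\theta|_{\theta=0}\ne0$.
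\end{itemize}
Then every solution having $u_*$ as an $\omega$-limit point converges to $u_*$ exponentially.
If $\cL$ has a positive eigenvalue, $u_*$ is unstable in $C^1(S)$.
Otherwise $u_*$ is stable, and nearby solutions converge exponentially, to $u_*$ in case (a) and to one of its images in case (b).
\end{lemma}
\begin{proof}
In this proof $\eps$ is fixed, constants may depend on it, and $o(\cdot)$ refers to $\|\rho-\rho_0\|_\infty\to0$.
In case (a), put $h=\rho-\rho_0$.
In case (b), the curve $\rho_\theta$ is $C^1$ and its tangent spans the kernel of $G':=D_\rho G(p,\rho_0)$.
We can then choose a small $\theta$ such that $h=\rho-\rho_\theta$ is $L^2$-orthogonal to this kernel.
Let $E_*$ be the energy of $u_*$. By \eqref{DG} and \eqref{DE},
\[
\|G(p,\rho)-G'h\|_2=o(\|h\|_2),\qquad E-E_*=-\frac12\int_\bT J_{\rho_0}\,h\,G'h\,d\phi+o(\|h\|_2^2).
\]
As $G'$ is Fredholm on $L^2$, we get $\|h\|_2\le C\|G\|_2$ and $|E-E_*|\le C\|G\|_2^2$.
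In particular, every stationary solution near $u_*$ has $h=0$ and $E=E_*$.

Consider a solution that starts near $u_*$ and satisfies $\mathcal E:=E-E_*\ge0$ as long as it stays near $u_*$.
During that time \eqref{int} gives
\[
\dot{\mathcal E}\le-C^{-1}\mathcal E,\qquad \|\rho_t\|_2\le-C\frac{d}{dt}\sqrt{\mathcal E}.
\]
If $\mathcal E$ reaches $0$, the interface stops.
In either event, $|A(t)\triangle A(t')|\le C\sqrt{\mathcal E(t)}$ for $t'\ge t$.
Since $\sqrt{\mathcal E(0)}\le C\|u(0)-u_*\|$, Equation \eqref{Duh} yields $\|u(t)-u_*\|\le C\|u(0)-u_*\|$.
So the solution never leaves the neighborhood.
The sets $A(t)$ converge exponentially, and then so does $u(t)$.

The condition $\mathcal E\ge0$ holds if $u_*$ is an $\omega$-limit point.
It also holds for all nearby data if there is no positive eigenvalue, because the quadratic part of $E-E_*$ is then coercive on the orthogonal complement of the kernel.

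If there is a positive eigenvalue, choose $v\in C^1(S)$ such that $a\,v(\iota_px_{\rho_0})$ is uniformly close to a corresponding eigenfunction of $L_*$.
Adding a small multiple of $v$ to $u_*$ gives initial data with $E<E_*$.
This solution cannot stay near $u_*$, since its $\omega$-limit points are stationary and have energy less than $E_*$.
\end{proof}

\begin{theorem}\label{thm:sta}
Let $u_*$ be a stationary spot with center $c$, and let $\Lambda_1,\Lambda_2$ be the eigenvalues of $\Hess\Psi(c)$.
The spectrum of $\cL$ consists of a subset of $(-\infty,-\gamma]$ and two eigenvalues
\[
-\nu\Lambda_j+o(\nu)\qquad(j=1,2).
\]
The spot associated with a nondegenerate critical point of $\Psi$ is exponentially stable in $C^1(S)$ if that point is a local minimum, and is unstable otherwise.
If $\Psi$ is a Morse function, every solution with $\dist u(0)\le\eta$ converges exponentially to a stationary spot.
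\end{theorem}
\begin{proof}
We have $L_*=L+O(\delta)$.
So exactly two eigenvalues, counted with multiplicity, lie near $0$.
Their spectral projection is $\cP_*=\cP+O(\delta)$, and the rest of the spectrum lies below $-\gamma$.

Put $z(\xi)=p_\xi^{-1}Z(c_\xi)$.
We have $z(0)=0$, and the distance from $p$ to $p_\xi$ is $O(\ell|\xi|)$.
Writing the Hessian in the frame $p$, we deduce from Lemma \ref{lem:pot} that
\[
z(\xi)=-\sigma\nu\big(\Hess\Psi(c)\,\xi+o(1)|\xi|+O(|\xi|^2)\big).
\]
For the graph in \eqref{rhoxi}, the change of frame gives $G(p,\rho_\xi)(\phi)=z(\xi)\cdot e(\phi+O(|\xi|))$.
Let $\xi_1,\xi_2$ be orthonormal eigenvectors of the Hessian, and put $h_j=(\rho_{t\xi_j}-\rho(p))/t$.
The map $G(p,\cdot)$ is differentiable and vanishes at $\rho(p)$.
For $t>0$ small enough, depending on $\eps$, we therefore have
\[
h_j=\xi_j\cdot e+O(\delta),\qquad L_*h_j=-\nu\Lambda_jh_j+o(\nu).
\]
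The functions $\cP_*h_j=\xi_j\cdot e+O(\delta)$ form a basis of the range of $\cP_*$.
In this basis $L_*$ has the matrix $-\nu\operatorname{diag}(\Lambda_1,\Lambda_2)+o(\nu)$.
This proves the first assertion.
The others follow from Lemma \ref{lem:non}(a) and Theorems \ref{thm:mot} and \ref{thm:exi}.
\end{proof}

\section{Dependence on the curvature}\label{sec:cur}

\subsection{Deformed spheres}

\begin{theorem}\label{thm:cur}
In Case (I), let $1+\eps\dot\kappa+O(\eps^2)$ be the Gaussian curvature of $g_\eps$.
There is a continuous function $\chi$, depending only on $K$ and $R$, such that
\[
\Psi(c)=\frac1{\pi s\sigma}\int_{\bS^2}\chi(d_0(c,z))\,\dot\kappa(z)\,dz .
\]
It is a radial solution of $-(\Delta+2)\chi=T_c$, with $T_c$ given by \eqref{T}.
If $R\le\pi/2$, it can be chosen to vanish on $[R,\pi]$, so that only the curvature inside the spot contributes.
\end{theorem}
\begin{proof}
By the infinitesimal form of the uniformization theorem, $\dot g=2fg+\mathrm{Lie}_Yg$ for a smooth function $f$ and a smooth vector field $Y$.
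The term $\mathrm{Lie}_Yg$ does not change the constant curvature of $g$, so $\dot\kappa=-(\Delta+2)f$.
Its contribution to $V(c)$ is the derivative of the round energy of $B_c$ along the flow of $Y$.
This vanishes by \eqref{DE}, since $G_0(0)=0$.

For $\dot g=2fg$, write $y=\exp_x(rv)$ in \eqref{V}, so that $dy=\sin r\,dr\,dv$.
The geodesic flow preserves $dx\,dv$.
Moving the base point along the arc, we obtain $V(c)=\int T_cf$, where
\begin{equation}\label{T}
\begin{split}
T_c(z)={}&2\big(u_T-U(d_0(z,c))\big)1_{B_c}(z)\\
&-\frac12\int_{|v|=1}\int_0^\pi\!\!\int_0^rK'(r)\sin r\;1_{B_c}(\exp_z(-tv))\,1_{B_c}(\exp_z((r-t)v))\,dt\,dr\,dv .
\end{split}
\end{equation}
This function is bounded and radial about $c$.
If $f$ is linear, then $2fg=-\mathrm{Lie}_{\nabla f}g$, and so $\int T_cf=0$.
Thus $T_c$ is orthogonal to $\ker(\Delta+2)$, and $-(\Delta+2)\chi=T_c$ has a radial solution $\chi\in H^2(\bS^2)$.
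Integration by parts gives $V(c)=\int\chi\dot\kappa$.

If $R\le\pi/2$, the cap $B_c$ is convex, so $T_c=0$ outside it.
There $\chi$ is a radial solution of $(\Delta+2)\chi=0$ that is regular at $-c$, hence a multiple of $\cos r$.
We subtract this multiple.
\end{proof}

\subsection{Spheroids and ellipsoids}

Consider the ellipsoid with semi-axes $1+\eps\alpha_i$ $(i=1,2,3)$.
It is a radial graph over $\bS^2$ with radius $1+\eps f+O(\eps^2)$, where $f=\sum\alpha_ix_i^2$.
Thus $\dot g=2fg$.
Put $k=\cos R$, and for $0<r<\pi$ define
\[
\psi(r)=\arccos\Big(\frac ks\tan\frac r2\Big),\qquad q(r)=s\sin\psi(r),
\]
where the argument of $\arccos$ is truncated to $[-1,1]$. Set
\begin{align*}
\Theta(r)&=k^2\Big[r\tan\frac r2-\frac13(1-\cos r)(2+\cos r)\Big]+\frac23s^2\sin^2r,\\
\Omega(r)&=ks^2\psi(r)\,(r-\sin r\cos r)-q(r)\Theta(r),
\end{align*}
and
\begin{equation}\label{mu}
\mu_1:=\frac1{s\sigma}\int_0^\pi K'(r)\,\Omega(r)\sin r\,dr .
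\end{equation}

\begin{theorem}\label{thm:ell}
On the ellipsoid, $\Psi(c)=-\frac{\mu_1}2\sum\alpha_ic_i^2$ up to a constant.
For small $\eps$, each end of the $i$-th axis is the center of a stationary spot, with critical eigenvalues $\eps\mu_1(\alpha_j-\alpha_i)+o(\eps)$, $j\ne i$.
If $\mu_1\neq0$, the following also hold.
\begin{itemize}
\item[(i)] If the $\alpha_i$ are distinct, these six are the only stationary spots.
Exactly two are stable: those on the longest axis if $\mu_1>0$, and those on the shortest axis if $\mu_1<0$.
\item[(ii)] On the oblate spheroid $\alpha=(0,0,-1)$, the centers of stationary spots are exactly the poles and the points of the equator.
The critical eigenvalues are $\eps\mu_1+o(\eps)$ (twice) at the poles, and $0$ and $-\eps\mu_1+o(\eps)$ on the equator.
If $\mu_1>0$, the equatorial spots are stable and the polar spots are unstable. If $\mu_1<0$, the reverse holds.
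The same is true on the prolate spheroid $\alpha=(0,0,1)$ with $\mu_1$ replaced by $-\mu_1$.
\end{itemize}
In (i) and (ii), every solution with $\dist u(0)\le\eta$ converges exponentially to a single stationary spot.
\end{theorem}
\begin{proof}
The function $f$ is a constant plus a spherical harmonic of degree two.
By the Funk--Hecke formula, $V=\tau f$ up to a constant, where $\tau=\int T_c(z)P_2(c\cdot z)\,dz$ and $P_n$ is the Legendre polynomial.
Appendix \ref{app:mu} shows that $\tau=-\pi s\sigma\mu_1/2$, which gives $\Psi$.

The vector field $Z$ is equivariant under the common isometries of $g$ and $g_\eps$.
The coordinate reflections force it to vanish at the ends of the axes.
At the ends of the $i$-th axis, $\Hess f$ has the eigenvalues $2(\alpha_j-\alpha_i)$.
Theorems \ref{thm:exi} and \ref{thm:sta} now give the critical eigenvalues, assertion (i), and the convergence in that case.

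On the oblate spheroid, reflections show that $Z$ is tangent to the meridians and vanishes on the equator.
On a great circle through the poles, with polar angle $\vartheta$, its component is $\sigma\eps(\frac{\mu_1}{2}\sin2\vartheta+o(1))$ in the Lipschitz norm.
It therefore has exactly four zeros, which are the ones already found.
By \eqref{shift}, rotation about the axis moves the graph of an equatorial spot with nonzero velocity.
So $0$ is an eigenvalue there, and it is simple by Theorem \ref{thm:sta}.
Lemma \ref{lem:non} thus applies to every stationary spot, and together with Theorem \ref{thm:mot} it gives the remaining claims.
In the prolate case only the sign of $f$ changes.
\end{proof}

By (ii), the number \eqref{mu} is the first-order coefficient of the polar eigenvalue considered in \cite{IW}.
The equatorial spots suggested by the simulations there do exist, and for $\mu_1\ne0$ there are none at intermediate latitudes.

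\begin{remark}
Let $v_1$ be the midpoint of an arc of length $r$, and $v_2$ its unit tangent there.
In the radial parametrization of the oblate spheroid we have $f=-x_3^2$, and the first variation of distance is
\[
-\tfrac12\big[(r+\sin r)(v_1)_3^2+(r-\sin r)(v_2)_3^2\big].
\]
In \cite[(4.2)]{IW} the weights $r\pm\sin r$ appear in the opposite order, which corresponds to the parametrization by reduced latitude.
Values of $\mu_1$ computed from that formula and the radial Jacobian need not agree with \eqref{mu}.
\end{remark}

\begin{corollary}\label{cor:sign}
\begin{itemize}
\item[(i)] If $R=\pi/2$, then $\mu_1=-\lambda_3/4>0$ for every kernel satisfying Assumption \ref{ass}.
\item[(ii)] If $R\ge\pi/2$ and $K$ is decreasing, then $\mu_1>0$.
\item[(iii)] For each $R<\pi/2$, both signs of $\mu_1$ occur among the decreasing kernels satisfying Assumption \ref{ass}.
\end{itemize}
\end{corollary}
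\begin{proof}
(i) Here $\Omega=-\frac23\sin^2r$. Integration by parts gives
\[
\mu_1=\frac1{2\sigma}\int_0^\pi K(r)(\cos r-\cos3r)\,dr=\frac{\lambda_1-\lambda_3}4 .
\]

(ii) We have $\Theta>0$, because $r\tan(r/2)\ge\sin r\tan(r/2)=1-\cos r$.
So $\Omega<0$ on $(0,\pi)$ when $k\le0$.

(iii) As $r\to0$, we have $\Omega=-\frac23s^3r^2+O(r^3)<0$.
Put $F=ks(r-\sin r\cos r)-\Theta$.
Substitution gives $F(2R)=0$ and $F'(2R)=-R+sk(5-2k^2)/3$.
As $r\uparrow2R$, we have $2R-r=kq^2/s+O(q^4)$ and $\psi=q/s+q^3/(6s^3)+O(q^5)$. Hence
\[
\Omega=\frac{4k}{3s}(R-sk)\,q^3+O(q^5)>0 .
\]
Concentrate $-K'$ near a point where $\Omega$ has the required sign, and apply Example \ref{ex:mon}.
\end{proof}

\subsection{Short-range kernels on arbitrary surfaces}

\begin{theorem}\label{thm:short}
In Case (II) we have $\Psi=-D\kappa$, where
\begin{align}
D&=-\frac1{48R\sigma}\int_0^{2R}K'(r)\,r^3\Big[(4R^2+r^2)\sqrt{R^2-r^2/4}-4R^2r\arccos\frac r{2R}\Big]dr\label{D1}\\
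&=R^4\Big(\frac{\lambda_2}{144}+\frac{\lambda_3}{160}-\sum_{m\ge4}\frac{\lambda_m}{(m^2-1)(m^2-4)}\Big).\label{D2}
\end{align}
Thus, up to the transient term in \eqref{drift},
\[
\dot c=\eps^4D\,\nabla\kappa(c)+o(\eps^4).
\]
If $D\ne0$ and $\kappa$ is a Morse function, then for small $\eps$ the stationary spots are in bijection with the critical points of $\kappa$.
The stable ones correspond to the local maxima if $D>0$, and to the local minima if $D<0$.
\end{theorem}
\begin{proof}
Since $V=\beta\kappa$, we have $\Psi=-D\kappa$ with $D=-\beta/(\pi R\sigma)$.
This constant is evaluated in Appendix \ref{app:D}.
The rest follows from Theorems \ref{thm:mot}, \ref{thm:exi} and \ref{thm:sta}.
\end{proof}

\begin{example}
Both signs of $D$ occur among the kernels of Example \ref{ex:mon}.
The bracket in \eqref{D1} is positive for small $r$, so $D>0$ if $-K'$ is concentrated near such a point.
If $K(r)+r^2$ is constant on $[0,2R]$, then $\lambda_m=-1$ for $m\ge2$, and $D=-R^4/288$.
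Such a spot moves toward smaller curvature, in contrast with the bubbles of \cite{AF}.
\end{example}

\section{Concluding remarks}\label{sec:dis}

In both regimes, the motion, number and stability of spots are governed by a potential that is linear in the Gaussian curvature.
The surface alone does not fix the direction of motion.
By \eqref{D2}, strong damping of the shape modes $m\ge4$ favors large curvature, while strong damping of the modes $m=2,3$ favors small curvature.

The results are asymptotic in $\eps$, and they concern a fixed neighborhood of the spots of radius $R$.
They do not exclude other patterns, such as rings or several spots.
When $\mu_1=0$ or $D=0$, stationary spots still exist, but their classification requires higher-order terms.
Sigmoidal firing rates, recovery variables, and long-range kernels on surfaces far from the sphere are not treated here.

\appendix

\section{Computation of $\mu_1$}\label{app:mu}

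The number $\tau$ is the value of \eqref{V} for $\dot g=2P_2(c\cdot z)g$.
If $F(x,y,c)$ is invariant under simultaneous rotations, averaging over $c$ gives
\[
\iint_{B_c\times B_c}F\,dx\,dy=2\pi\int_0^\pi\Big(\int_{B_x\cap B_y}F\,dc\Big)\sin r\,dr .
\]
On the right, $x,y=v_1\cos\frac r2\pm v_2\sin\frac r2$ for an orthonormal basis $v_1,v_2,v_3$.
The boundary of $B_x\cap B_y$ consists of the arc
\[
c(\phi)=kx+s\cos\phi\,\Big(v_1\sin\frac r2-v_2\cos\frac r2\Big)+s\sin\phi\;v_3\qquad(|\phi|<\psi),
\]
with outer normal $(kc-x)/s$, and of its mirror image.
For a unit vector $v$, put $M(v)=\int_{B_x\cap B_y}P_2(c\cdot v)\,dc$.
By symmetry, $M(v)=\sum M_i(v\cdot v_i)^2$ with $M_1+M_2+M_3=0$.
Since $\Delta P_2=-6P_2$, the divergence theorem gives
\[
M_i=-\int_{-\psi}^{\psi}(c\cdot v_i)(k\,c\cdot v_i-x\cdot v_i)\,d\phi .
\]
Therefore
\[
M_3=-ks^2\psi+k^2q\tan\frac r2,\qquad M_2=ks^2\psi\Big(3\sin^2\frac r2-1\Big)+\frac q2(3k^2-2)\sin r .
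\]
We also have $\int_{B_c}P_2=\pi ks^2$.
Polar coordinates about a boundary point give $u_T=U(R)=2\int_0^\pi K\psi\sin r\,dr$.
Inserting these in \eqref{V}, we find
\[
\tau=-\pi\int_0^\pi K'I_1\sin r\,dr+2\pi\int_0^\pi KI_2\,dr,
\]
where
\begin{align*}
I_1&=\int_{[x,y]}M=\frac{ks^2\psi}2(r+3\sin r\cos r)-\frac q2\Big[k^2(r+\sin r)\tan\frac r2+(3k^2-2)\sin^2r\Big],\\
I_2&=2\big(ks^2\psi-M(x)\big)\sin r=ks^2\psi(1-3\cos^2r)\sin r+q\big[k^2+(3k^2-2)\cos r\big]\sin^2r .
\end{align*}
Where $q>0$, we have
\[
q^2=1-\frac{2k^2}{1+\cos r},\qquad \psi'=-\frac{k}{q(1+\cos r)},\qquad q'=-\frac{k^2\sin r}{q(1+\cos r)^2},
\]
and $\psi$ is constant where $q=0$.
Differentiation then shows that $I_2=(I_3\sin r)'$ for the continuous function
\[
I_3=-ks^2\psi\sin r\cos r+\frac q3(1-\cos r)\big[4k^2-2+(3k^2-2)\cos r\big].
\]
Since $2I_1+4I_3=\Omega$, integration by parts yields
\begin{equation}\label{tau}
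\tau=-\frac\pi2\int_0^\pi K'(r)\,\Omega(r)\sin r\,dr .
\end{equation}

\section{Computation of $D$}\label{app:D}

The constant $\beta$ does not depend on the surface.
Take a metric equal to $e^{-2|x|^2}|dx|^2$ near $c$, so that $\kappa(c)=4$.
In rescaled coordinates, $g_\eps=e^{-2\eps^2|x|^2}|dx|^2$ and $B_c$ is a disc of radius $R+O(\eps^2)$.
The change of radius does not affect the energy at order $\eps^2$, since $G_0(0)=0$.
Hence $4\beta$ is the planar version of \eqref{V} with $\dot g=-2|x|^2|dx|^2$.

Formula \eqref{tau} and the orthogonality of $T_c$ to linear functions use no part of Assumption \ref{ass} except $u_T=U(R)$.
For a small cap they involve $K$ only up to the diameter of the cap.
We apply them on $\bS^2$ with radius $\eps R$, kernel $K(\cdot/\eps)$, the corresponding threshold, and
\[
f=P_2(\cos r)-P_1(\cos r)=-r^2+O(r^4).
\]
Rescaling \eqref{V} gives $\eps^{-6}\tau\to4\beta$.
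Uniformly on $[0,2R]$, Taylor expansion gives
\[
\eps^{-5}\Omega(\eps r)\to\frac23R^2r^3\arccos\frac r{2R}-\Big(\frac{r^4}6+\frac23R^2r^2\Big)\sqrt{R^2-r^2/4}.
\]
Together with \eqref{tau} and $D=-\beta/(\pi R\sigma)$, this proves \eqref{D1}.

Next put $r=2R\sin(\phi/2)$ in \eqref{D1} and integrate by parts. We obtain
\begin{gather*}
D=-\frac{R^5}\sigma\int_0^\pi K\Big(2R\sin\frac\phi2\Big)\,\omega(\phi)\,d\phi,\\
\omega(\phi)=\frac13(\pi-\phi)\sin\phi\,(1-\cos\phi)-\frac14\sin^2\phi\,(2-\cos\phi).
\end{gather*}
Let $\omega_m=\frac1\pi\int_0^\pi\omega\cos m\phi\,d\phi$.
From $\int_0^\pi(\pi-\phi)\sin n\phi\,d\phi=\pi/n$ for $n\neq0$, we get
\begin{gather*}
\omega_0=0,\qquad\omega_1=\frac1{288},\qquad\omega_2=-\frac1{144},\qquad\omega_3=-\frac1{160},\\
\omega_m=\frac1{(m^2-1)(m^2-4)}\qquad(m\ge4).
\end{gather*}
Their sum is zero, because $\omega(0)=0$.
For $m\ge1$, the $m$-th cosine coefficient of $K(2R\sin(\phi/2))$ is $\sigma(1+\lambda_m)/(\pi R)$.
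Therefore
\[
D=-R^4\sum_{m\ge1}(1+\lambda_m)\omega_m=-R^4\sum_{m\ge2}\lambda_m\omega_m,
\]
which is \eqref{D2}.

\end{document}
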